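\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The duality problem for entropy ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for $\alpha>1$, the Carl-type inequality
$$ \sup_{k\ge1}k^{\alpha}e_k(T^*)\le \gamma_\alpha \sup_{k\ge1} k^\alpha e_k(T) $$
is valid for all operators $T$ between arbitrary Banach spaces. For each $0<\alpha<1$ we construct an operator for which
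the right-hand side is finite and the left-hand side is not. More generally, the ideal of operators whose entropy numbers
lie in the Lorentz space $\ell_{p,q}$ is closed under taking duals if $p<1$, and it is not if $p>1$.
This settles the duality problem for these ideals for all $p\neq1$.
\end{abstract}

\section{Introduction}

By Schauder's theorem, an operator is compact exactly when its dual is. The duality problem for entropy numbers,
which goes back to Pietsch \cite{Pie72}, asks whether the two operators also have the same degree of compactness.
For a bounded linear operator $T:X\to Y$ between real Banach spaces with closed unit balls $B_X$ and $B_Y$, put
$$
e_k(T)=\inf\{\eps>0:\ 2^{k-1}\text{ translates of }\eps B_Y\text{ cover }T(B_X)\}.
$$
For $0<p<\infty$ and $0<q\le\infty$, the \emph{entropy ideal} $\mathfrak L_{p,q}$ consists of the operators for which
$$
\|T\|_{p,q}=\big\|\big(k^{1/p-1/q}e_k(T)\big)_{k\ge1}\big\|_{\ell_q}
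$$
is finite. These are quasi-Banach operator ideals \cite{CaSt,Pie80}. They record the rate of decay of the entropy numbers,
which is the information provided by Carl's inequality \cite{Carl}.

The problem has a strong and a weak form. The strong form asks for absolute constants $a,b$ with $e_{bk}(T^*)\le a\,e_k(T)$.
The weak form, studied in \cite{BPST,TJ}, asks only that the two sequences have the same summability, in particular that
$T\in\mathfrak L_{p,q}$ imply $T^*\in\mathfrak L_{p,q}$.
Tomczak-Jaegermann \cite{TJ} proved the equivalence of symmetric norms of the two sequences when $X$ or $Y$ is a Hilbert space.
Bourgain, Pajor, Szarek and Tomczak-Jaegermann \cite{BPST} did so when one of the spaces is uniformly convex.
The strong form was later obtained when one space is Hilbertian \cite{AMS} or $K$-convex \cite{AMST}.
For general spaces, it holds when $k$ is proportional to the rank \cite{KM}, and it holds up to logarithms of the rank \cite{EM}.

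In September 2026, the strong form was disproved \cite{OAI}. This does not decide the weak form.
To violate the strong form, $e_k(T)$ has to be small for one index $k$, whereas $\|T\|_{p,q}$ involves all indices,
however large. Our main result is that the answer to the weak form depends on $p$.

\begin{theo}\label{theo:pos}
Let $0<p<1$ and $0<q\le\infty$. There is a constant $\gamma_{p,q}$ such that
$$
\gamma_{p,q}^{-1}\|T\|_{p,q}\le\|T^*\|_{p,q}\le\gamma_{p,q}\|T\|_{p,q}
$$
for all Banach spaces $X,Y$ and all bounded linear operators $T:X\to Y$.
\end{theo}

\begin{theo}\label{theo:neg}
Let $1<p<\infty$ and $0<q\le\infty$. There is an operator $T:\ell_1\to c_0$ with
$T\in\mathfrak L_{p,q}$ and $T^*\notin\mathfrak L_{p,\infty}$.
\end{theo}

The statements in the abstract correspond to $p=1/\alpha$ and $q=\infty$. We do not decide the case $p=1$.

Let us explain how the geometric assumptions of \cite{AMST,BPST} are avoided. They serve to pass from convexly separated
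sequences, which dualize by the Hahn--Banach theorem, to ordinary packings. In general spaces this step is not available.
We use instead the idea by which Hinrichs, Kolleck and Vyb\'\i ral \cite{HKV} removed the Hahn--Banach theorem from Carl's inequality:
take a net in a finite-dimensional quotient, lift it, and hand the rescaled remainder to the next scale.
This reduces Theorem \ref{theo:pos} to an estimate of $e_n(T^*)$ modulo $O(n)$ dimensions on each side,
and a different Euclidean structure may then be used for each $n$. We find this structure by a variational argument
patterned on the $\ell$-position of \cite{FT}. The assumption $p<1$ enters through the series $\sum_k(e_k(T)/k)^{1/2}$.

For Theorem \ref{theo:neg} we need matrices with many separated rows, such that the convex hull of the columns has small entropy
at \emph{every} scale. At a single coarse scale we follow the pattern of \cite{OAI}: many partitions carrying little information,
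entries that decrease slowly along chains of partitions, and compression to a few cluster centres.
The main work concerns the finer scales. There we let each entry be computed by a search which reads a word only up to a
first disagreement, uses that place to select the next partitions, and continues on a much smaller set of coordinates.

Section \ref{Sec:nets} contains the lifting argument and the facts on Gaussian widths that we need.
Theorem \ref{theo:pos} is proved in Section \ref{Sec:pos}, and Theorem \ref{theo:neg} in Section \ref{Sec:neg}.

\section{Nets and Gaussian widths}\label{Sec:nets}

A \emph{body} is a symmetric convex body in $\R^N$. We write $K^\circ$ for the polar of $K$, $\|\cdot\|_K$ for its norm,
and $B$ for the unit ball of the Euclidean norm $|\cdot|$. The number $e_k(K,M)$ is the least $\eps$
such that $2^{k-1}$ translates of $\eps M$ cover $K$.

\subsection{Lifting of nets from quotients}

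The following lemma adapts the single step of the iteration in \cite{HKV}.

\begin{lemma}\label{lem:lift}
Let $S:X\to Y$ act between finite-dimensional normed spaces. Let $F\subset X$ have codimension at most $n$,
let $G\subset Y$ have dimension at most $n$, and let $S_0:F\to Y/G$ be induced by $S$.
For $0<\eta<1$ there is $c_\eta\in\N$, depending only on $\eta$, such that
$$
e_{2k+c_\eta n}(S)\le 6\eta\,e_k(S)+12\,e_n(S_0)\qquad\text{for all }k\in\N.
$$
\end{lemma}

\begin{proof}
Lift an $\eta$-net of $B_{X/F}$ with at most $(3/\eta)^n$ points to $B_X$. Every $x\in B_X$ can be written as
$x=x_1+3z+\eta x'$, with $x_1$ in the lifted net, $z\in B_F$ and $x'\in B_X$.
Sort the points $x$ by $x_1$ and by the balls of optimal coverings which contain $S_0z$, $Sx'$ and $Sx$.
This splits $S(B_X)$ into at most $(3/\eta)^n2^{n-1}4^{k-1}$ sets. Each has diameter at most $2e_k(S)$ in $Y$ and at most
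$\rho=6e_n(S_0)+2\eta e_k(S)$ in $Y/G$. Such a set is within distance $\rho$ of a translate of $(2e_k(S)+\rho)B_G$.
It is therefore covered by $(3/\eta)^n$ balls of radius $\rho+\eta(2e_k(S)+\rho)\le2\rho+2\eta e_k(S)$.
\end{proof}

\subsection{A localized Gaussian width}

Let $g$ be a standard Gaussian vector and $\cW(K)=\E\max_{x\in K}\langle g,x\rangle$.
We use three classical facts, see \cite{PT} and \cite[Chapter 5]{Pisier}. With an absolute constant $C$, for every body $K$,
every matrix $U$ and every $k$, Sudakov's inequality and its dual give
\begin{equation}\label{eq:sud}
e_k(UK,B)\le Ck^{-1/2}\cW(UK),\qquad e_k(UB,K)\le Ck^{-1/2}\E\|Ug\|_K .
\end{equation}
The low $M^*$-estimate gives a subspace $E$ of codimension less than $k$ with $K\cap E\subset Ck^{-1/2}\cW(K)B$.

We work with a functional familiar from constrained least squares \cite{Cha},
$$
\Phi(K)=\E\max_{x\in K}\big(\langle g,x\rangle-|x|^2/2\big).
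$$
Clearly $0\le\Phi(K)\le\min(\cW(K),N/2)$, and $\Phi(K)\le\Phi(RK)\le R\,\Phi(K)$ for $R\ge1$.
The maximum is attained only at the point $x=x(g)$ of $K$ nearest to $g$. Put
$$
U_K=\E\,xg^T,\qquad D_K=U_K-\E\,xx^T .
$$

\begin{lemma}\label{lem:phi}
Let $K$ be a body and $\psi\ge\Phi(K)$.
\begin{enumerate}
\item[(i)] The matrices $U_K,D_K$ are symmetric, and $0\le D_K\le U_K\le I$.
\item[(ii)] For every matrix $H$, the derivative of $\Phi((I+sH)K)$ at $s=0$ is $\tr(HD_K)$.
\item[(iii)] If $l\in\N$, $0<\rho\le1$ and $K_\rho=\rho^{-1}K+\rho^l\sqrt\psi B$, then $\E\|U_Kg\|_{K_\rho}\le C_l$.
\item[(iv)] If $\psi\ge1$, there is a subspace $E$ of codimension at most $C\psi$ with $\cW(K\cap E)\le2\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $x(\cdot)$ is odd and $1$-Lipschitz, and it is the gradient of a convex function. So $0\le\nabla x\le I$
almost everywhere, and $U_K=\E\nabla x$ by Gaussian integration by parts. The Gaussian Poincar\'e inequality gives
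$\E\,xx^T\le\E(\nabla x)^2\le U_K$.

(ii) As the maximizer is unique, the derivative equals $\E\langle g-x,Hx\rangle$.

(iii) This is a variant of Pisier's estimate of the first Gaussian chaos, cf.\ \cite[Chapter 2]{Pisier}.
Since $\langle g-x,x\rangle\ge0$, we have $\E|x|^2\le2\psi$. The Ornstein--Uhlenbeck operator $P_t$, $0\le t\le1$,
multiplies the $k$-th chaos by $t^k$ and preserves $K$-valued maps. The first chaos of $x$ is $U_Kg$.
Fix $t_0,\dots,t_l\in[0,1]$ and reals $c_0,\dots,c_l$ with $\sum_ic_it_i^k=\delta_{k1}$ for $0\le k\le l$.
Then $x_1=\rho^{-1}\sum_ic_iP_{\rho t_i}x$ takes values in $C_l\rho^{-1}K$. Comparing chaos expansions gives
$\E|U_Kg-x_1|^2\le C_l\rho^{2l}\psi$.

(iv) We have $\cW(K\cap\sqrt\psi B)\le\Phi(K)+\psi/2\le2\psi$. The low $M^*$-estimate gives $E$ of codimension at most $C\psi$ with
$K\cap\sqrt\psi B\cap E\subset\frac12\sqrt\psi B$. By convexity, $K\cap E\subset K\cap\sqrt\psi B$.
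\end{proof}

\section{Proof of the duality inequality}\label{Sec:pos}

We first prove a weighted inequality and then pass to Lorentz spaces.

\subsection{The weighted inequality}

Fix $1<\alpha\le\beta$ and a function $w:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{eq:w}
t^\alpha w(t)\ \text{ is non-increasing}\qquad\text{and}\qquad t^\beta w(t)\ \text{ is non-decreasing}.
\end{equation}
Put $\lambda(t)=\sqrt{t/w(t)}$. For $t'\ge t$, the ratio $\lambda(t')/\lambda(t)$ lies between $(t'/t)^{(1+\alpha)/2}$ and $(t'/t)^{(1+\beta)/2}$.
Constants in this subsection may depend on $\alpha$, $\beta$ and the integer $l$.

\begin{lemma}\label{lem:VU}
Let $K,M$ be bodies with $\Phi(K),\Phi(M)\le\psi$. For $l,m\in\N$ and $0<\rho\le1$,
$$
e_{3m-2}(U_MU_K:\ell_2^N\to\ell_2^N)\le C\Big(\frac{e_m(K,M^\circ)}{\rho^2m}+\rho^l\sqrt{\psi/m}\Big).
$$
\end{lemma}

\begin{proof}
Let $\sigma=\rho^l\sqrt\psi$. As $\|U_MU_K\|\le1$, we may assume $\sigma\le\sqrt m$.
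By \eqref{eq:sud} and Lemma \ref{lem:phi}(iii), every point of $U_KB$ has the form $z+a+b$, where $z$ takes at most $2^{m-1}$ values,
$a\in Cm^{-1/2}\rho^{-1}K$ and $|b|\le C\sigma m^{-1/2}$. Sort these points by $z$ and by the position of $a$ in an optimal
covering by multiples of $M^\circ$. This gives at most $4^{m-1}$ classes. For two points of one class, we have
$|a-a'|\le2+|b-b'|\le C$, and hence
$$
\|a-a'\|_{(M_\rho)^\circ}=\rho^{-1}\|a-a'\|_{M^\circ}+\sigma|a-a'|\le C\big(m^{-1/2}\rho^{-2}e_m(K,M^\circ)+\sigma\big).
$$
Moreover, $\cW(U_M(M_\rho)^\circ)=\E\|U_Mg\|_{M_\rho}\le C$. So $U_M(M_\rho)^\circ$ is covered by $2^{m-1}$ Euclidean balls
of radius $Cm^{-1/2}$. Since $|U_M(b-b')|\le C\sigma m^{-1/2}$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:position}
Let $K,M$ be bodies with $e_k(K,M^\circ)\le w(k)$ for all $k$. For invertible $A$ and $\lambda>0$, put
$$
f(\lambda,A)=\Phi(\lambda AK)+\Phi(\lambda A^{-T}M),\qquad\Psi(\lambda)=\inf_Af(\lambda,A).
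$$
Then $\Psi(\lambda(t))\le Ct$ for all $t>0$.
\end{lemma}

\begin{proof}
The ratio $\Psi(\lambda(t))/t$ tends to zero as $t\to0$ and as $t\to\infty$. Let $t$ maximize it among the integer powers of $2$,
and write $\lambda_1=\lambda(t)$ and $\psi=\Psi(\lambda_1)$. It suffices to show $\psi\le Ct$, and we may assume $\psi>0$.
By the choice of $t$, we have $\Psi(\lambda(t/2))\le\psi/2$.

Define $c>0$ by $c\log2^{(1+\beta)/2}=1/4$. For $\tau>0$, minimize
$$
f(\lambda,A)+c\psi\log(\lambda_1/\lambda)+\tau\big(\|A\|_{HS}^2+\|A^{-1}\|_{HS}^2\big)
$$
over $\lambda\in[\lambda(t/2),\lambda_1]$ and invertible $A$. As $\tau\to0$, the minimum tends to the infimum of the first two terms,
which is at most $3\psi/4$. Hence the third term at the minimizer tends to zero. For small $\tau$, the minimizer also satisfies
$f(\lambda,A)<\psi$, and so $\lambda<\lambda_1$.

Let $U,D$ be the matrices of $\lambda AK$, and $V,D'$ those of $\lambda A^{-T}M$. We apply Lemma \ref{lem:phi}(ii).
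Increasing $\lambda$ shows that $\tr D+\tr D'\ge c\psi$. Replacing $A$ by $(I+sH)A$ shows that $D-D'\to0$.
We pass to limits along a sequence $\tau\to0$ and keep the notation. Then
$$
0\le D\le U\le I,\qquad D\le V\le I,\qquad\tr D\ge c\psi/2 .
$$
Let $d_1\ge d_2\ge\dots$ be the eigenvalues of $D$. The eigenvalues of $VU$ are those of $V^{1/2}UV^{1/2}\ge V^{1/2}DV^{1/2}$.
The last matrix has the same eigenvalues as $D^{1/2}VD^{1/2}\ge D^2$. So the $k$-th eigenvalue of $VU$ is at least $d_k^2$.
It is at most $2e_k(VU)$, by Weyl's inequality and comparison of volumes.
Lemma \ref{lem:VU} with $m=\lceil k/3\rceil$, applied before taking the limit, now gives
$$
d_k\le C\Big(\frac{\lambda_1}{\rho\,\lambda(k)}+\rho^{l/2}(\psi/k)^{1/4}\Big),\qquad0<\rho\le1 .
$$
Let $\delta=(\alpha-1)/4$ and $l=\lceil2+2/\delta\rceil$. Let $0<\eta<1$ and $k_0=\eta\psi$. For $k>k_0$ we take $\rho=\eta(k_0/k)^\delta$ and get
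$$
d_k\le C\Big(1+\frac{\lambda_1}{\eta\,\lambda(k_0)}\Big)\Big(\frac{k_0}k\Big)^{1+\delta}.
$$
For $k\le k_0$ we use $d_k\le1$. Summation yields
$c\psi/2\le C\psi\big(\eta+\lambda(t)/\lambda(\eta\psi)\big)$, with $C$ independent of $\eta$.
For a small fixed $\eta$ this gives $\lambda(\eta\psi)\le C\lambda(t)$, and therefore $\psi\le Ct$.
\end{proof}

The positions found in Lemma \ref{lem:position} for different $t$ are unrelated. They are combined by iterating Lemma \ref{lem:lift}.

\begin{theo}\label{theo:weight}
Let $w$ satisfy \eqref{eq:w}. If an operator $T:X\to Y$ between Banach spaces satisfies $e_k(T)\le w(k)$ for all $k$,
then $e_k(T^*)\le C_{\alpha,\beta}\,w(k)$ for all $k$.
\end{theo}

\begin{proof}
First let $K,M$ be as in Lemma \ref{lem:position}, and let $S$ be the identity from $(\R^N,\|\cdot\|_M)$ to $(\R^N,\|\cdot\|_{K^\circ})$.
Given $n$, choose $A$ such that $K'=\lambda(n)AK$ and $M'=\lambda(n)A^{-T}M$ satisfy $\Phi(K'),\Phi(M')\le Cn$.
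Lemma \ref{lem:phi}(iv) and \eqref{eq:sud} give subspaces $E,F$ of codimension at most $Cn$ with
$$
e_n(M'\cap F,B)\le C\sqrt n,\qquad e_n(B,K'^\circ+E^\perp)\le C\sqrt n .
$$
For the second estimate we work in $E$ and use $(K'\cap E)^\circ=K'^\circ+E^\perp$.
Thus $S$ induces an operator $S_0$, from a subspace of codimension at most $Cn$ to a quotient by a subspace of dimension at most $Cn$,
with $e_{2n}(S_0)\le Cn/\lambda(n)^2=Cw(n)$. By Lemma \ref{lem:lift}, there is $C_1\in\N$ with
$$
e_{2k+C_1n}(S)\le\tfrac12\,3^{-\beta}e_k(S)+Cw(n)\qquad\text{for all }k,n\in\N.
$$
Take $k=3^j\ge C_1$ and $n=\lfloor k/C_1\rfloor$. The numbers $a_j=e_{3^j}(S)/w(3^j)$ then satisfy $a_{j+1}\le a_j/2+C$.
The initial terms are bounded because $\|S\|=e_1(K,M^\circ)\le w(1)$. Hence $e_k(M,K^\circ)\le Cw(k)$ for all $k$.

In the general case, take finitely many points of $B_{Y^*}$ whose images under $T^*$ have mutual distances greater than $\eps$.
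These distances remain greater than $\eps$ on some finite-dimensional subspace $X_0\subset X$.
In $Y_0=T(X_0)$, let $K=T(B_{X_0})$ and $M^\circ=B_{Y_0}$. Then $e_k(K,M^\circ)\le2w(k)$.
By the first part, there are at most $2^{k-1}$ such points if $\eps>4Cw(k)$. A maximal separated set gives the required covering.
\end{proof}

\subsection{Lorentz space version}

We now prove Theorem \ref{theo:pos}. Let $0\ne T\in\mathfrak L_{p,q}$ and fix $1<\alpha<1/p<\beta$. The function
$$
w(t)=\sup_{k\ge1}e_k(T)\min\{(k/t)^\alpha,(k/t)^\beta\}
$$
is finite, satisfies \eqref{eq:w}, and has $w(k)\ge e_k(T)$. With $c=\min(1/p-\alpha,\beta-1/p)$, Theorem \ref{theo:weight} gives
$$
2^{j/p}e_{2^j}(T^*)\le C\sup_{i\ge0}2^{-c|i-j|}\,2^{i/p}e_{2^i}(T).
$$
Taking $\ell_q$ quasi-norms in $j$ yields $\|T^*\|_{p,q}\le C\|T\|_{p,q}$.
For the other inequality, apply this to $T^*$ and use $e_k(T)\le2e_k(T^{**})$. \qed

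\section{Failure of duality for $p>1$}\label{Sec:neg}

Theorem \ref{theo:neg} follows from a finite-dimensional statement.

\begin{theo}\label{theo:finite}
Let $0<\kappa\le1$ and let $J\ge2$ be an integer. There are finite sets $\Theta,\Omega$, an operator
$T:\ell_1(\Theta)\to\ell_\infty(\Omega)$ with $\|T\|\le1$, and a number $L\ge J$ such that
\begin{enumerate}
\item[(i)] $e_k(T^*)\ge1/2$ for $k\le L/2$,
\item[(ii)] $e_k(T)\le10/J$ for $k\ge5L/J$,
\item[(iii)] $e_k(T)\le C(L/k)^{1/(1+\kappa)}$ for all $k$, with an absolute constant $C$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:neg}]
Choose $\kappa,a,b$ with $0<a<1/p<b<1/(1+\kappa)$. The bounds $\|T\|\le1$, (ii) and (iii) imply
$e_k(T)\le\eta_J\min\{(L/k)^a,(L/k)^b\}$, where $\eta_J\to0$ as $J\to\infty$.
So $\|T\|_{p,q}\le C\eta_JL^{1/p}$, while $\|T^*\|_{p,\infty}\ge cL^{1/p}$ by (i).
After rescaling, we obtain operators $T_i$ with $\|T_i\|_{p,q}\le2^{-i}$ and $\|T_i^*\|_{p,\infty}\ge i$.
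Their direct sum $T:\ell_1\to c_0$ belongs to $\mathfrak L_{p,q}$, because this ideal is complete and $r$-normable for some $r>0$.
Finally, $e_k(T^*)\ge e_k(T_i^*)$ for all $i$ and $k$.
\end{proof}

\subsection{Words and flats}

We write $[n]=\{1,\dots,n\}$ and put
$$
d_j=3^j,\qquad d=d_{J+1},\qquad h=\lceil10d/\kappa\rceil,\qquad m=(2h+2)d .
$$
We choose numbers $\theta_1,n_1,\theta_2,n_2,\dots$ in this order. The $n_s$ are increasing positive integers.
The $\theta_s$ are powers of $1/2$, with $\theta_1\le J^{-3}$ and $\theta_{s+1}\le\min(\theta_s/2,1/n_s)$.
The symbol $C_s$ denotes numbers which depend only on $\kappa,J,\theta_1,\dots,\theta_s$.
The proofs below impose finitely many further conditions of the form
\begin{equation}\label{eq:growth}
n_s\ge C_s,\qquad\theta_{s+1}\le1/C_s ,
\end{equation}
which can all be met by induction on $s$.

Next we build a forest of $J$ rooted trees. All leaves of the $j$-th tree have depth $d_j$.
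The vertices are numbered $1,2,\dots$ in depth-first order, tree after tree, and a vertex $s$ which is not a leaf receives $n_s$ children.
The construction terminates, by induction on the height. Let $s^+$ be the first number after those used in the subtree of $s$.
Let $r_1,\dots,r_J$ be the roots and $r_{J+1}=r_J^+$. The numbers $1,\dots,r_{J+1}$ are called \emph{levels}.

We need the lifted Reed--Solomon codes of Guo, Kopparty and Sudan \cite{GKS}, and we recall their argument.

\begin{lemma}\label{lem:code}
For $n\in\N$ there is $\delta>0$ with the following property. For every sufficiently large finite field $\F$ of characteristic $2$,
there is a linear space $\mathcal C$ of functions $\F^n\to\F$ with $\dim\mathcal C\ge|\F|^n/2$, such that on each affine subspace $H$
every $z\in\mathcal C$ either vanishes or is non-zero at no fewer than $\delta|H|$ points.
\end{lemma}

\begin{proof}
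Let $Q=|\F|$. Fix $b$ with $2^{b-1}\ge n$ and $k$ with $(1-2^{-bn})^k\le1/2$. Divide the $bk$ leading binary digits of the integers in
$[0,Q)$ into $k$ groups of $b$ consecutive digits. Let $\mathcal C$ be spanned by the monomials with exponents $e_1,\dots,e_n<Q$
whose digits all vanish in one common group. At least half of the monomials qualify.

Suppose this group consists of the digits $a,\dots,a+b-1$. By Lucas' theorem, the restriction of the monomial to a line is a combination
of powers $t^f$, where $f=\sum f_i$ and the digits of $f_i$ are dominated by those of $e_i$.
Write $f=f'+Qf''$ with $f'<Q$ and $f''<n$. Then $t^f=t^{f'+f''}$ on $\F$, and
$$
(f'\bmod2^{a+b})+f''\le n(2^a-1)+n-1<2^{a+b-1}.
$$
So $f'+f''<Q$, and its digit number $a+b-1$ is zero. Hence every $z\in\mathcal C$ has degree at most $Q-1-2^{-bk}Q$ on each line.
Considering the lines in $H$ through a point where $z\ne0$, we obtain the claim with $\delta=2^{-bk}$.
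\end{proof}

Apply the lemma with $n=3m$, and let $D_s=m+m/(\delta\theta_s^m)$. Fix an integer $u\ge JD_{r_{J+1}}$, and call the elements of $[u]$ \emph{colours}.
Take $\F$ large enough to contain distinct elements $\beta_1,\dots,\beta_u$ and sets $A_1\supset A_2\supset\dots$
with $|A_s|=\theta_s|\F|$ for all levels $s$. On $\Gamma=\F^{3m}\times\F^u$, with its uniform probability, define
$$
\xi_i(v,\eta)=\eta_i+\sum_{k=1}^{3m}\beta_i^{k-1}v_k,\qquad i\in[u].
$$
These variables are independent and uniform. For fixed $\eta$, any $3m$ of them are still independent and uniform.
A \emph{flat} with colour set $c$, $|c|\le m$, and levels $(s_i)_{i\in c}$ is the set $F=\bigcap_{i\in c}\{\xi_i\in A_{s_i}\}$.
We write $F_c^s$ if all $s_i$ equal $s$.

Let $G=|\Gamma|$ and $N=G^2$. The alphabet is $\cA=\F^{k_0}$, where $k_0$ is chosen last and is very large.
A \emph{word} is a map $x:[G]\times\Gamma\to\cA\cup\{*\}$, where $*$ is a blank. Its \emph{blocks} are the maps $x(t,\cdot)$.
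Let $\Omega$ be the linear space of words without blanks for which all $k_0$ components of $v\mapsto x(t,(v,\eta))$
lie in $\mathcal C$, for every $t$ and $\eta$. Then
$$
\log_2|\Omega|\ge L/2,\qquad\text{where }L=N\log_2|\cA| .
$$
For words $x,y$, let $\tau_F(x,y)$ be the largest $t\in\{0,\dots,G\}$ such that $x=y$ on $[t]\times F$.
For $F=F_c^s$ we write $\tau_c^s$. This number is non-decreasing in $c$ and in $s$. We shall constantly use
$$
\tau_{F\cap F'}(x,w)\ge\min\{\tau_F(x,y),\tau_{F'}(y,w)\}.
$$
For $x,y\in\Omega$, let $Z_s(x,y)$ be the set of colours whose deletion from some flat with levels at most $s$ changes $\tau_F(x,y)$.
Thus, for such flats, colours outside $Z_s(x,y)$ may be deleted freely.

\begin{lemma}\label{lem:kernel}
Let $s$ be a level.
\begin{enumerate}
\item[(i)] Suppose a block $z$ of an element of $\Omega$ is not identically zero on a flat $F$. There is a set $Z$ of at most $D_s$ colours
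such that $z$ is not identically zero on $F\cap F_b^s$ whenever $|b|\le m$ and $b\cap Z=\emptyset$.
\item[(ii)] $|Z_s(x,y)|\le B_s:=m(sD_s)^m$ for all $x,y\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c$ be the colour set of $F$. Through a point of $F$ where $z\ne0$, take the affine subspace $H\subset F$ on which
$\eta$ and the $\xi_i$, $i\in c$, are constant. Choose a maximal family of disjoint non-empty sets $b_1,\dots,b_k\subset[u]\setminus c$,
each of size at most $m$, with $z=0$ on $F\cap F^s_{b_j}$. On $H$, the events $F^s_{b_j}$ are pairwise independent
and have probability at least $\theta_s^m$. None of them occurs on a set of probability at least $\delta$.
Chebyshev's inequality gives $k\le1/(\delta\theta_s^m)$. Take $Z=c\cup\bigcup_jb_j$.

(ii) Let $F$ have levels at most $s$. We start with $F'=\Gamma$ and add the conditions defining $F$ one at a time.
As long as $\tau_{F'}<\tau_F$, block number $\tau_{F'}+1$ of $x-y$ vanishes on $F$ but not on $F'$.
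By (i), one of the missing colours lies in a set of size at most $D_s$ which depends only on $x,y,s$ and $F'$.
We add this colour, with its level in $F$. When $\tau_{F'}=\tau_F$ is reached, $F'$ contains every colour whose deletion from $F$ changes $\tau_F$.
The process has at most $m$ steps, with at most $sD_s$ possibilities at each step.
\end{proof}

\subsection{The operator and its coarse entropy}

Fix $I\subset[u]$. Let $s$ be a vertex of depth $e$ in the $j$-th tree, and let $S\subset I$ with $e\le|S|\le d_j$.
For words $x,y$, the \emph{successors} of $S$ are the inclusion-minimal sets $S'$ with
$$
S\subset S'\subset I,\qquad|S'|\le d_j,\qquad\tau^s_{S'}(x,y)>\tau^s_S(x,y).
$$
Starting from the leaves, we define
$$
\varphi_{s,S}(x,y)=\begin{cases}1&\text{if }\tau_S^s(x,y)=G,\\[1mm]
\displaystyle\frac1{n_s}\sum_{s'\text{ child of }s}\ \max_{S'\text{ successor}}\varphi_{s',S'}(x,y)&\text{otherwise.}\end{cases}
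$$
Empty sums and maxima are zero. For any level $s$ and $j\le J+1$, let $\chi^s_{j,S}(x,y)$ be the indicator of the existence of a set $c$ with
$S\subset c\subset I$, $|c|\le d_j$ and $\tau_c^s(x,y)=G$. Induction from the leaves gives
\begin{equation}\label{eq:sand}
\chi^s_{j,S}\le\varphi_{s,S}\le\chi^{s^+}_{j,S}.
\end{equation}
For the first inequality, note that if $\tau^s_S<G$, then any such $c$ contains a successor of $S$, and $\tau_c^{s'}=G$ for all $s'>s$.
The second one follows from monotonicity in the level.

Put $\varphi^I=\frac1J\sum_{j=1}^J\varphi_{r_j,\emptyset}$ and $\chi_j^I=\chi^{r_j}_{j,\emptyset}$. By \eqref{eq:sand},
\begin{equation}\label{eq:sand2}
\frac1J\sum_{j=1}^J\chi_j^I\le\varphi^I\le\frac1J\sum_{j=2}^{J+1}\chi_j^I .
\end{equation}
Let $\Theta$ be the set of pairs $(I,y)$ with $|I|\ge(1-1/J)u$ and $y\in\Omega$. The operator $T$ maps the unit vector at $(I,y)$ to $\varphi^I(\cdot,y)$.
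Then $T(B_{\ell_1(\Theta)})\subset\cK-\cK$, where $\cK$ consists of the functions
$$
f(x)=\int\varphi^I(x,y)\,d\pi(I,y),\qquad x\in\Omega,
$$
with $\pi$ a positive measure of mass at most one. Let $H(\eps)$ be the binary logarithm of the least number of $\eps$-balls
of $\ell_\infty(\Omega)$ which cover $\cK$.

\begin{proof}[Proof of Theorem \ref{theo:finite}(i)]
Let $x\ne y$ be in $\Omega$. Apply Lemma \ref{lem:kernel}(i) to a non-zero block of $x-y$, with $F=\Gamma$ and $s=r_{J+1}$,
and let $I=[u]\setminus Z$. Then $(I,y)\in\Theta$. By \eqref{eq:sand2}, $\varphi^I(x,y)=0$ and $\varphi^I(y,y)=1$.
So $T^*$ maps the $|\Omega|$ unit vectors to points at mutual distances at least one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:finite}(ii)]
Let $f\in\cK$ be given by $\pi$, and put $f_j=\int\chi_j^I(\cdot,y)\,d\pi$. By averaging, there is a colour $i$ with $\pi\{i\notin I\}\le1/J$.

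Fix $j\le J-1$. As long as possible, choose $x_\nu\in\Omega$ such that the pairs $(I,y)$ which are still unassigned and satisfy
$\chi_j^I(x_\nu,y)=1$ have mass greater than $1/J$, and assign them to a cluster $\Theta_\nu$. There are at most $J$ clusters.
Obtain $x_\nu'$ from $x_\nu$ by putting blanks outside $[G]\times F^1_{\{i\}}$, and let
$$
\tilde f_j(x)=\sum_\nu\int_{\Theta_\nu}\chi^I_{j+1}(x,x'_\nu)\,d\pi(I,y).
$$
Let $(I,y)\in\Theta_\nu$. If $i\in I$ and $\chi^I_j(x,y)=1$, then $\chi^I_{j+1}(x,x_\nu')=1$, since $2d_j+1\le d_{j+1}$.
If $\chi^I_{j+1}(x,x'_\nu)=1$, then $\chi^I_{j+2}(x,y)=1$. Hence $f_j-2/J\le\tilde f_j\le f_{j+2}$.
By \eqref{eq:sand2}, the function $\tilde f=\frac1J\sum_{j<J}\tilde f_j$ is within $4/J$ of $f$.

Altogether, the words $x'_\nu$ use at most $J^2\theta_1N\le N/J$ letters of $\cA$. Once these letters are known,
$\tilde f$ lies in the convex hull of a set of $\{0,1\}$-valued functions whose cardinality is bounded independently of $|\cA|$.
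So $H(5/J)\le L/J+O(1)\le2L/J$ if $|\cA|$ is large. We may also assume $L\ge J$, and (ii) follows.
\end{proof}

\subsection{Splitting the colours}

The estimate (iii) needs some preparation. From now on, $\mu$ is a positive measure on $\Omega$ of mass at most one, and $0<\eps\le1$.
Let $P_s(x,y)\subset Z_s(x,y)$ be the set of colours $i$ such that $\tau_c^s(x,y)>\tau^s_{c\setminus\{i\}}(x,y)$ for some $c$ with $|c|\le d$.
By minimality, a successor $S'$ of $S$ at the vertex $s$ satisfies $S'\setminus S\subset P_s(x,y)$.
We show that each of these colours can be attributed to $x$ alone or to $y$ alone.

\begin{lemma}\label{lem:split}
For each level $s$ there are sets $\Lambda(v)\subset[u]$, $v\in\Omega$, of size at most $C_s\eps^{-2/h}$, such that for every $x\in\Omega$
$$
\mu\{y:P_s(x,y)\not\subset\Lambda(x)\cup\Lambda(y)\}\le\eps .
$$
\end{lemma}

\begin{proof}
We drop the index $s$. Put $\eps'=2^{-B-1}\eps$ and $\zeta=\eps'^{1/h}/2$. Let $R$ be a uniformly random subset of $[u]$, and let
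$$
W_{k,t}(v)=\{w\in\Omega:\tau_c(v,w)\ge t\text{ for some }c\subset R\text{ with }|c|\le k\},\qquad k\in[m].
$$
Call $i$ \emph{popular} at $v$ if one of these sets $W$ satisfies
$$
\mu(W)\ge\eps'\qquad\text{and}\qquad\mu\{w\in W:i\in Z(v,w)\}\ge\zeta\mu(W).
$$
For fixed $R$ and $k$, the sets are nested. Group them by the dyadic size of their mass, and use the largest set of each group.
This shows that at most $2mB\zeta^{-1}\log_2(2/\eps')$ colours are popular at $v$.
Let $\Lambda(v)$ consist of the colours which are popular at $v$ with probability at least $2^{-B-2}$. It has the required size.

Fix $x$. Call $y$ \emph{rare} if it lies in a set $W_{d,t}(x)$ of mass less than $\eps'$. For each $R$, the rare words have mass less than $\eps'$.
So, outside a set of mass $\eps$, each $y$ is rare with probability at most $2^{-B-1}$.
Take such a $y$ and $i\in P(x,y)$. There is $c\subset Z(x,y)$ with $|c|\le d$ and $t:=\tau_c(x,y)>\tau_{c\setminus\{i\}}(x,y)$.
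With probability at least $2^{-B-1}$, we have $R\cap Z(x,y)=c$ and $y$ is not rare.
It suffices to show that $i$ is then popular at $x$ or at $y$.

We omit the index $t$. We have $W_k(x)\subset W_{k+d}(y)$, $W_k(y)\subset W_{k+d}(x)$ and $\mu(W_d(x))\ge\eps'$.
Hence there is $k\in\{2d,4d,\dots,2hd\}$ with $\mu(W_k(y))\ge\eps'$ and
$$
\mu(W_k(y))\ge2\zeta\,\mu(W_{k+2d}(y))\ge2\zeta\,\mu(W_{k+d}(x)).
$$
We claim that $i\in Z(x,w)\cup Z(y,w)$ for each $w\in W_k(y)$. Suppose not. Then $\tau_{c'}(y,w)\ge t$ for some $c'\subset R\setminus\{i\}$ with $|c'|\le k$.
So $\tau_{c\cup c'}(x,w)\ge t$, and also $\tau_{c''}(x,w)\ge t$ for $c''=(c\cup c')\setminus\{i\}$. It follows that $\tau_{c''}(x,y)\ge t$.
This is impossible, because $c''\cap Z(x,y)=c\setminus\{i\}$.

Thus one of the relations $i\in Z(y,w)$, $i\in Z(x,w)$ holds on at least half of $W_k(y)$.
Accordingly, $i$ is popular at $y$ or at $x$.
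\end{proof}

\subsection{Lists}

We approximate $f\in\cK$ by remembering only some of the letters of the words $y$.
For $t\in[G]$ and $\omega\in\Gamma$, the \emph{string} $y[t,\omega]$ is the tuple $(\omega;y(1,\omega),\dots,y(t,\omega))$.
A \emph{list} $\cL$ is a set of strings. It \emph{covers} $(x,y)$ on a flat $F$ if $y[t,\omega]\in\cL$ for all $\omega\in F$ and $t\le\tau_F(x,y)$.

In this subsection, $a$ and $b$ are sets of at most $d$ colours. Let $\nu$ be a finite measure on the pairs $(y,b)$ with $y\in\Omega$.
We say that $\cL$ \emph{serves $\nu$ at level $s$ with error $\eps$} if, for all $x\in\Omega$ and all $a$,
$$
\nu\{(y,b):a\cap b=\emptyset\text{ and }\cL\text{ does not cover }(x,y)\text{ on }F^s_{a\cup b}\}\le\eps .
$$

\begin{lemma}\label{lem:one}
Let $\nu$ have mass $\|\nu\|$, and suppose that the union of the sets $F_b^s$ over its support has probability at most $\sigma$.
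Then some list of size at most $4^{2d+1}\sigma\|\nu\|N/\eps$ serves $\nu$ at level $s$ with error $\eps$.
\end{lemma}

\begin{proof}
Let $\eps'=4^{-d}\eps/2$. We first fix $R\subset[u]$, and consider only sets $a\subset R$ and atoms $(y,b)$ of $\nu$ with $b\cap R=\emptyset$.
For a set $Y$ of such atoms, let $\cov(Y)$ be the probability of the union of their flats $F_b^s$. The function
$$
\phi(Y)=\frac\sigma{\eps'}\,\nu(Y)-\cov(Y)
$$
is supermodular. Given $(x,a)$, number the atoms $1,\dots,n$ in non-increasing order of $\tau^s_{a\cup b}(x,y)$.
Let $Y_0=\emptyset$, and let $Y_j$ be a maximizer of $\phi$ on the subsets of $[j]$ which has the largest cardinality.
Supermodularity gives $\phi(Y_{j-1}\cup Y_j)\ge\phi(Y_j)$, so $Y_{j-1}\subset Y_j$.

Call the atom $j$ \emph{bad} if $j\notin Y_j$. A bad atom lies outside $Y_n$ or in one of the sets $Y_k\setminus(Y_{k-1}\cup\{k\})$.
Since $\phi(Y_k\setminus\{k\})\le\phi(Y_{k-1})$, the latter set has mass at most $\frac{\eps'}\sigma(\cov(Y_k)-\cov(Y_{k-1}))$.
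Since $\phi([n])\le\phi(Y_n)$, the complement of $Y_n$ has mass at most $\frac{\eps'}\sigma(\sigma-\cov(Y_n))$.
So the bad atoms have mass at most $\eps'$.

For $t\in[G]$, let $Y(x,a,t)=Y_j$, where $j$ is the number of atoms with $\tau^s_{a\cup b}(x,y)\ge t$.
Let $\cL_R$ consist of the strings $x[t,\omega]=y[t,\omega]$ with $(y,b)\in Y(x,a,t)$ and $\omega\in F^s_{a\cup b}$, over all $x,a,t$.
This list covers $(x,y)$ on $F^s_{a\cup b}$ unless $(y,b)$ is bad for $(x,a)$.

To count $\cL_R$, fix $t$ and a cell of $\Gamma$ on which the $\xi_i$, $i\in R$, are constant.
Go through the pairs $(x,a)$ for which $F_a^s$ contains this cell. Let $Y=Y(x,a,t)$, and let $Y'\subset Y$ consist of the atoms
which occurred for an earlier pair. Their strings on this cell are already counted.
By independence of the $\xi_i$, the fraction of the cell which gives a new string is at most $\cov(Y)-\cov(Y')$.
This is at most $\frac\sigma{\eps'}\nu(Y\setminus Y')$, because $\phi(Y')\le\phi(Y)$.
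The sets $Y\setminus Y'$ are disjoint. Therefore $|\cL_R|\le\sigma\|\nu\|N/\eps'$.

Now let $R$ be uniformly random, and let $\cL$ consist of the strings which lie in $\cL_R$ with probability at least $4^{-d}/2$.
It has the stated size. Fix $(x,a)$. If $a\cap b=\emptyset$, the event $\{a\subset R,\ b\cap R=\emptyset\}$ has probability at least $4^{-d}$.
By Markov's inequality, outside a set of atoms of mass $\eps$, the probability that this event occurs and $(y,b)$ is bad is at most $4^{-d}/2$.
For these atoms, all required strings lie in $\cL$.
\end{proof}

A separate list for each level would be too expensive. The next lemma lets different levels share one list.
Put $\gamma_0=1$ and $\gamma_s=\theta_s^2/(8B_s)$. Let $\nu$ be a measure of mass at most one on a finite set, whose elements $w$ carry words $y_w\in\Omega$.
A tuple $(v,a,s,t)$ with $v\in\Omega$, $t\in[G]$ and $\theta_s\le\eps$ is a \emph{hub} if there are a set $W$ with $\nu(W)\ge\eps$ and sets $b(w)$ such that
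$$
\tau^s_{a\cup b(w)}(v,y_w)\ge t\quad(w\in W),\qquad\nu\{w\in W:i\in b(w)\}\le\gamma_s\quad(i\in[u]).
$$

\begin{lemma}\label{lem:hub}
The list of all strings $v[t,\omega]$, where $(v,a,s,t)$ is a hub and $\omega\in F_a^s$, has size at most $2N/\eps$.
\end{lemma}

\begin{proof}
Fix $t$ and $\omega$. Suppose that the hubs $(v,a,s,t)$ and $(v',a',s',t)$, with $s\le s'$, give different strings at $\omega$.
Then one of the first $t$ blocks of $v-v'$ is non-zero on $F=F_a^s\cap F_{a'}^{s'}$. Let $Z$ be given by Lemma \ref{lem:kernel}(i) at level $s$.

Assume that some $w\in W\cap W'$ has $b(w)\cap Z=\emptyset$ and $b'(w)\cap Z_{s'}(v,v')=\emptyset$.
By the first condition, $\tau(v,v')<t$ on $F\cap F^s_{b(w)}$. By the second, the same is true on $F\cap F^s_{b(w)}\cap F^{s'}_{b'(w)}$.
But on this flat, both $v$ and $v'$ agree with $y_w$ in the first $t$ blocks. So there is no such $w$, and
$$
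\nu(W\cap W')\le D_s\gamma_s+B_{s'}\gamma_{s'}\le\eps^2/4 .
$$
If there were $n=\lceil2/\eps\rceil$ different strings, the union of their sets $W$ would have mass at least $n\eps-\binom n2\eps^2/4>1$.
\end{proof}

\begin{lemma}\label{lem:all}
Let $\nu$ be a measure of mass at most one on the pairs $(y,b)$. Some list of size at most $4^{2d+3}N\eps^{-1}\log_2(2/\eps)$
serves $\nu$ at every level with error $3\eps$.
\end{lemma}

\begin{proof}
At most $\log_2(1/\eps)$ levels have $\theta_s>\eps$. For each of them we use Lemma \ref{lem:one} with $\sigma=1$.
Now let $\theta_s\le\eps$. The \emph{weight} of a colour $i$ is $\nu\{i\in b\}$. The weight of an atom is the largest weight of its colours,
and zero if it has none. We split $\nu$ into three parts.

To the atoms of weight in $(\gamma_s,\gamma_{s-1}]$ we apply Lemma \ref{lem:one} with $\sigma=1$.
For different $s$ these parts are disjoint, so their masses add up to at most one.

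Each atom of weight greater than $\gamma_{s-1}$ contains one of at most $d/\gamma_{s-1}$ colours. Here Lemma \ref{lem:one} applies
with $\sigma=d\theta_s/\gamma_{s-1}$, and $\sigma\le2^{-s}$ by \eqref{eq:growth}. For $s=1$ this part is empty.

For the atoms of weight at most $\gamma_s$ we use the list of Lemma \ref{lem:hub}, which does not depend on $s$.
Given $(x,a)$, let $W_t$ be the set of these atoms with $\tau^s_{a\cup b}(x,y)\ge t$. If $\nu(W_t)\ge\eps$, then $(x,a,s,t)$ is a hub.
The other sets $W_t$ are nested, so their union has mass less than $\eps$.
\end{proof}

The last lemma handles arbitrary colour sets with an absolute constant, at the price of one level.

\begin{lemma}\label{lem:shift}
There is a list of size at most $3N/\eps$ with the following property. Let $x\in\Omega$, and let $s<r_{J+1}$ satisfy $\theta_s\le\eps$.
Then, for all $y$ outside a set of $\mu$-mass $4\eps$, the list covers $(x,y)$ on $F_c^{s+1}$ whenever $|c|\le d$ and $\tau_c^s(x,y)=G$.
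\end{lemma}

\begin{proof}
We start with the list of Lemma \ref{lem:hub} for $\mu$, and add at most $2^{-s}N$ strings for each $s$.
It suffices to treat minimal sets $c$, and these are contained in $P_s(x,y)$. Define
\begin{align*}
\Delta(v)&=\{i:\mu\{w:i\in Z_s(v,w)\}>\gamma_s\},\\
\Sigma&=\{i:\mu\{y:i\in\Delta(y)\}>\theta_s\gamma_s/B_s\}.
\end{align*}
Then $|\Delta(v)|\le B_s/\gamma_s$ and $|\Sigma|\le C_s$.

First consider the sets $c$ which meet $\Sigma$. Take $\Lambda$ from Lemma \ref{lem:split} with error $\theta_s$.
Outside a set of mass $\theta_s$, every such $c$ is the disjoint union of $b=c\cap(\Lambda(y)\cup\Sigma)$ and a set $a\subset\Lambda(x)$.
For fixed $x$, there are at most $C_s$ choices of $a$.
Let $\nu$ give mass $\mu(y)$ to each pair $(y,b)$ with $b\subset\Lambda(y)\cup\Sigma$ and $b\cap\Sigma\neq\emptyset$. Then $\|\nu\|\le C_s$.
Apply Lemma \ref{lem:one} at level $s+1$, with $\sigma=|\Sigma|\theta_{s+1}$ and with error $\theta_s$ divided by the bound on the number of choices of $a$.
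This excludes a further mass $\theta_s$. It adds at most $C_s\theta_{s+1}N$ strings, which is at most $2^{-s}N$ by \eqref{eq:growth}.

Now consider the sets $c$ disjoint from $\Sigma$. Let $W$ be the set of all $w\in\Omega$ for which there is
$c(w)\subset Z_s(x,w)\setminus\Sigma$ with $|c(w)|\le d$ and $\tau^s_{c(w)}(x,w)=G$. If $\mu(W)<\eps$, we exclude $W$ and are done.
Otherwise we exclude the words $y$ with $\Delta(x)\cap\Delta(y)\not\subset\Sigma$, which have mass at most $\theta_s$.
Let $y$ be any other word, with $\tau_c^s(x,y)=G$, and put $b(w)=c(w)\cap Z_s(y,w)$.
For $w\in W$ we have $\tau^s_{c\cup c(w)}(y,w)=G$, and hence $\tau^s_{c\cup b(w)}(y,w)=G$.
A colour which lies in $b(w)$ on a set of mass greater than $\gamma_s$ would belong to $(\Delta(x)\cap\Delta(y))\setminus\Sigma$, which is empty.
Therefore $(y,c,s,t)$ is a hub for every $t$. The list then covers $(x,y)$ on $F_c^s$, and hence on $F_c^{s+1}$.
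\end{proof}

\subsection{Entropy at all scales}

We can now prove Theorem \ref{theo:finite}(iii). Let $f\in\cK$ be given by $\pi$, and let $\mu$ be the marginal of $\pi$ on $\Omega$.
Let $r\ge0$ be the number of levels $s$ with $n_s\le1/\eps$, and put $P(x,y)=\bigcup_{s\le r}P_s(x,y)$.

\medskip\noindent\emph{Step 1.} There is a list $\cL_1$ of size at most $N\eps^{-1-\kappa}$ with the following property.
For each $x\in\Omega$ and each level $s$, all $y$ outside a set $E_s(x)$ of mass at most $\eps/(r+1)$ satisfy
\begin{equation}\label{eq:step1}
\cL_1\text{ covers }(x,y)\text{ on }F_S^s\quad\text{for all }S\subset P(x,y)\text{ with }|S|\le d .
\end{equation}

If $r=0$, only $S=\emptyset$ occurs. We list the strings which are carried by words of total mass at least $\eps$.
There are at most $N/\eps$ of them. For $E_s(x)$ we take the union of those nested sets $\{y:\tau_\Gamma(x,y)\ge t\}$ whose mass is less than $\eps$.

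If $r\ge1$, apply Lemma \ref{lem:split} at the levels $1,\dots,r$ with error $\eps/(2r(r+1))$, and let $\Lambda(v)$ be the union of the resulting sets.
Each $\Lambda(v)$ has at most $M=C_r\eps^{-2d/h}$ subsets of size at most $d$.
Let $\nu$ give mass $\mu(y)/M$ to each pair $(y,b)$ with $b\subset\Lambda(y)$ and $|b|\le d$.
Apply Lemma \ref{lem:all} with $\eps/(6(r+1)M^2)$ in place of $\eps$.
We write $S$ as the disjoint union of $b=S\cap\Lambda(y)$ and $a\subset\Lambda(x)$, and sum over the at most $M$ choices of $a$.
This gives \eqref{eq:step1}. The list has size at most $C_rN\eps^{-1-5d/h}\le C_rN\eps^{-1-\kappa/2}$.
Finally, $C_r\le n_r^{\kappa/2}\le\eps^{-\kappa/2}$ by \eqref{eq:growth}.

\medskip\noindent\emph{Step 2.} Let $\cL_2$ be the union of $\cL_1$ and the list of Lemma \ref{lem:shift}.
We enlarge it so that the first block of disagreement can be read as well.
For each $\omega$, the strings form a tree rooted at the empty string. Call a string \emph{heavy} if the words carrying it have mass at least $\eps/G$.
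Obtain $\cL$ by adding to $\cL_2$ all heavy children of its elements and of the $G$ roots.
The heavy part of each tree has at most $G/\eps$ leaves. So, apart from one child of each element of $\cL_2$,
we add at most $G/\eps$ strings to each tree. Hence
$$
|\cL|\le2|\cL_2|+G^2/\eps\le9N\eps^{-1-\kappa}.
$$
For fixed $x$, let $E(x)$ be the set of words $y$ which share with $x$ a string that is not heavy.
For each $\omega$, only the shortest non-heavy string of $x$ needs to be considered. So $\mu(E(x))\le\eps$.

\medskip\noindent\emph{Step 3.} Let $\tilde y(t,\omega)=y(t,\omega)$ if $y[t,\omega]\in\cL$, and $\tilde y(t,\omega)=*$ otherwise. We claim that
\begin{equation}\label{eq:approx}
\Big|f(x)-\int\varphi^I(x,\tilde y)\,d\pi(I,y)\Big|\le8\eps\qquad\text{for all }x\in\Omega .
\end{equation}
Fix $x$. For a vertex $s$, let $R_s(y)$ be the maximum of $|\varphi_{s,S}(x,y)-\varphi_{s,S}(x,\tilde y)|$ over all $I$ and
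all $S\subset P(x,y)$ for which it is defined.

Let $y\notin E(x)\cup E_s(x)$. On $F_S^s$, the words $y$ and $\tilde y$ agree with $x$ at the same positions,
up to and including the first block of disagreement. So $\tau_S^s$ and the successors of $S$ are the same for $(x,y)$ and for $(x,\tilde y)$.
If $s$ is a leaf, this gives $R_s(y)=0$. If $s\le r$ is not a leaf, the successors are again subsets of $P(x,y)$.
Then $R_s(y)$ is at most the average of $R_{s'}(y)$ over the children $s'$.

Suppose now that $s>r$ is not a leaf, lies in the $j$-th tree, and $\tau_S^s<G$. Then $n=n_s>1/\eps$.
Let $s_1<\dots<s_n$ be the children of $s$, and $s_{n+1}=s^+$. All children satisfy $\theta_{s_k}\le1/n_s<\eps$.
For $z\in\{y,\tilde y\}$, let $o_k(z)$ be the maximum of $\chi^{s_k}_{j,S'}(x,z)$ over the successors $S'$. By \eqref{eq:sand},
$$
\frac1n\sum_{k=1}^no_k(z)\le\varphi_{s,S}(x,z)\le\frac1n\sum_{k=1}^no_{k+1}(z).
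$$
We always have $o_k(\tilde y)\le o_k(y)$. Moreover, $o_k(y)\le o_{k+1}(\tilde y)$, unless $y$ lies in the exceptional set $E'_{s_k}(x)$
of Lemma \ref{lem:shift}. Therefore
$$
R_s(y)\le2\eps+\frac1n\sum_{k=1}^n\mathbf 1_{E'_{s_k}(x)}(y),
$$
and the right-hand side has integral at most $6\eps$.

Starting at a root, we expand the averages until we reach a leaf or a vertex $s>r$. Each path has at most $r+1$ vertices,
so the sets $E_s(x)$ contribute at most $\eps$ in total. The set $E(x)$ contributes at most another $\eps$. This proves \eqref{eq:approx}.

\medskip\noindent\emph{Step 4.} The words $\tilde y$ use at most $9N\eps^{-1-\kappa}$ letters of $\cA$.
Once these letters are known, there are at most $2^u(9N\eps^{-1-\kappa}+1)^N$ possible functions $\varphi^I(\cdot,\tilde y)$.
Taking $\eps$-nets of their convex hulls, we get
\begin{equation}\label{eq:fine}
H(9\eps)\le9L\eps^{-1-\kappa}+C(\eps),
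\end{equation}
where $C(\eps)$ is non-increasing and does not depend on $|\cA|$.

For very small $\eps$ a crude bound is enough. The value $\varphi^I(x,y)$ depends only on the set of positions where $x$ and $y$ agree.
Thus $\varphi^I(x,y)=\sum_Ec_{I,E}\mathbf 1\{x=y\text{ on }E\}$, where $E$ runs over the subsets of $[G]\times\Gamma$
and the coefficients do not depend on $\cA$. Every $f\in\cK$ is therefore a sum of $2^N$ terms $f_E(x|_E)$,
with $\|f_E\|_{\ell_1(\cA^E)}$ bounded independently of $|\cA|$. Round the values of each $f_E$ towards zero to multiples of $2^{-N}\eps$.
Counting the possible results gives $H(\eps)\le C'\eps^{-1}\log_2|\cA|$, with $C'\ge1$ independent of $|\cA|$.

For $\eps\le\eps_0=C'^{-1/\kappa}$, this bound is at most $L\eps^{-1-\kappa}$. For $\eps\ge\eps_0$ we use \eqref{eq:fine},
with $|\cA|$ so large that $C(\eps_0)\le L$. So $H(9\eps)\le10L\eps^{-1-\kappa}$ for all $0<\eps\le1$.
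Together with $\|T\|\le1$, this gives (iii) and completes the proof of Theorem \ref{theo:finite}. \qed

\begin{remark}
In Carl's inequality, both suprema may be restricted to $k\le n$. Theorem \ref{theo:pos} has no such version.
Indeed, parts (i) and (ii) of Theorem \ref{theo:finite}, with $n=\lfloor L/2\rfloor$, show that the ratio of
$\sup_{k\le n}k^\alpha e_k(T^*)$ to $\sup_{k\le n}k^\alpha e_k(T)$ is unbounded for every $\alpha>0$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AMS} S. Artstein, V. Milman, and S.J. Szarek, Duality of metric entropy, Ann. of Math. 159 (2004), 1313--1328
\bibitem{AMST} S. Artstein, V. Milman, S.J. Szarek, and N. Tomczak-Jaegermann, On convexified packing and entropy duality, Geom. Funct. Anal. 14 (2004), 1134--1141
\bibitem{BPST} J. Bourgain, A. Pajor, S.J. Szarek, and N. Tomczak-Jaegermann, On the duality problem for entropy numbers of operators, Lecture Notes in Math. 1376, 50--63, Springer, Berlin, 1989
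\bibitem{Carl} B. Carl, Entropy numbers, $s$-numbers, and eigenvalue problems, J. Funct. Anal. 41 (1981), 290--306
\bibitem{CaSt} B. Carl and I. Stephani, Entropy, compactness and the approximation of operators, Cambridge University Press, 1990
\bibitem{Cha} S. Chatterjee, A new perspective on least squares under convex constraint, Ann. Statist. 42 (2014), 2340--2381
\bibitem{FT} T. Figiel and N. Tomczak-Jaegermann, Projections onto Hilbertian subspaces of Banach spaces, Israel J. Math. 33 (1979), 155--171
\bibitem{GKS} A. Guo, S. Kopparty, and M. Sudan, New affine-invariant codes from lifting, Proc. 4th Innovations in Theoretical Computer Science, 529--540, ACM, 2013
\bibitem{HKV} A. Hinrichs, A. Kolleck, and J. Vyb\'\i ral, Carl's inequality for quasi-Banach spaces, J. Funct. Anal. 271 (2016), 2293--2307; arXiv:1512.04421
\bibitem{KM} H. K\"onig and V. Milman, On the covering numbers of convex bodies, Lecture Notes in Math. 1267, 82--95, Springer, Berlin, 1987
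\bibitem{EM} E. Milman, A remark on two duality relations, Integral Equations Operator Theory 57 (2007), 217--228
\bibitem{OAI} OpenAI, Counterexamples to the duality conjecture for metric entropy, preprint, September 2026, {\tt github.com/openai/math}
\bibitem{PT} A. Pajor and N. Tomczak-Jaegermann, Subspaces of small codimension of finite-dimensional Banach spaces, Proc. Amer. Math. Soc. 97 (1986), 637--642
\bibitem{Pie72} A. Pietsch, Theorie der Operatorenideale (Zusammenfassung), Friedrich-Schiller-Universit\"at Jena, 1972
\bibitem{Pie80} A. Pietsch, Operator ideals, North-Holland, Amsterdam, 1980
\bibitem{Pisier} G. Pisier, The volume of convex bodies and Banach space geometry, Cambridge University Press, 1989
\bibitem{TJ} N. Tomczak-Jaegermann, Dualit\'e des nombres d'entropie pour des op\'erateurs \`a valeurs dans un espace de Hilbert, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 299--301
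\end{thebibliography}
\end{document}
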